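# Kinetic theory of one-dimensional homogeneous systems with long-range interactions: the $N^2$ relaxation law with a vanishing noise

Claude

*Autonomous unpublished manuscript*

## Abstract

The velocity distribution of a one-dimensional homogeneous system with long-range interactions is believed to relax on a time of order $N^2$. The evidence comes from simulations and from truncations of the BBGKY hierarchy. We prove this law near statistical equilibrium for $N$ particles whose velocities obey Newton's equations and whose positions receive a weak conservative noise. The noise may vanish like a power of $N$. At times $t=N^2\tau$, the perturbation of the velocity distribution converges to the solution of an explicit linear three-body kinetic equation, which includes collective effects and does not depend on the noise. Every perturbation orthogonal to the collisional invariants has a relaxation time asymptotic to a finite, non-zero multiple of $N^2$. The result covers the whole homogeneous phase of the Hamiltonian Mean Field (HMF) model. The strictly noiseless problem remains open.

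## I. Introduction

At order $1/N$, a homogeneous system with long-range interactions is described by the equation of Lenard (1960) and Balescu (1960) [1]. Eldridge and Feix (1963) [2] noticed that its collision term vanishes in one dimension and conjectured a relaxation time of order $N^2$. Dawson (1964) and Rouet and Feix (1991) [3] observed this scaling in simulations of plasmas. Chavanis (2013) [4] discussed the question for a general potential. He gave $N^2$ as the presumable scaling and left open the possibility of an exponentially long time.

The next order of the hierarchy was then examined by Rocha Filho *et al.* (2014) [5]. Fouvry, Bar-Or and Chavanis (2019) [6] obtained a closed three-body equation for the HMF model. Fouvry, Chavanis and Pichon (2020) [7] extended it to any potential, established its $H$-theorem, and tested it numerically. Their work is the closest to ours. Inhomogeneous systems were treated in [8]. These derivations truncate the hierarchy and assume a separation of timescales. They also neglect collective effects, although a way to include them is suggested in a footnote of [7].

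Rigorous results concern the order $1/N$. Duerinckx and Saint-Raymond (2019) [9] justified the linearized Lenard-Balescu equation on times much shorter than $N$. Duerinckx and Le Bihan (2025) [10] reached the time $N$ for a truncated hierarchy with added diffusion and without screening. Bodineau and Le Bris (2026) [11] reached it for a test particle in a free gas in dimension at least four. We know of no result that controls the particle dynamics over a time $N^2$.

We obtain such a result here, with no truncation and no high-temperature approximation. The price is a weak noise that supplies the mixing, as in the works of Olla, Varadhan and Yau (1993) and of Basile, Olla and Spohn (2008) [12]. The noise must be chosen with care, because broadening the two-body resonance allows relaxation at order $1/N$. We show that the cancellation at that order is carried by finitely many collective modes for each velocity moment. A noise that conserves these modes leaves the cancellation exact.

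We borrow the method of perturbed test functions [13] and a time-averaging estimate of Kipnis-Varadhan type [14]. Our quasi-invariants are in the spirit of the conservation laws of Benney [15] and of the adiabatic invariants of Carati and Maiocchi [16]. The model is defined in Sec. II, the results are stated in Sec. III, and they are proved in Secs. IV-VII.

## II. The thermodynamic limit and the weak noise

### A. The Hamiltonian

We consider $N$ particles with positions $x_j\in\mathbb R/2\pi\mathbb Z$, velocities $v_j\in\mathbb R$, and Hamiltonian

$$H=\sum_j\frac{v_j^2}{2}+U,\qquad U=\frac1{2N}\sum_{i,j}u(x_i-x_j),\qquad u(x)=\sum_{0<|k|\le\kappa}u_ke^{ikx}.\tag{1}$$

The coefficients $u_k=u_{-k}$ are real, $u_\kappa\neq0$, and $u_k=0$ for $|k|>\kappa$. We take the temperature as unit, so that the Gibbs measure is $\mu_N\propto e^{-H}$. We denote its expectation by $\mathbb E$ and the norm of $L^2(\mu_N)$ by $\|\cdot\|_N$. The standard Maxwellian is $F(v)$, and we write $\langle\phi\rangle=\int\phi F\,dv$ and $\|\phi\|^2=\langle|\phi|^2\rangle$.

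We assume that the system is in the homogeneous phase, in the sense that

$$\sup_N\int e^{-pU}\prod_j\frac{dx_j}{2\pi}<\infty\quad\text{for some }p>1.\tag{2}$$

This implies $1+u_k>0$, and it holds whenever $\sum_{k>0}\max(-u_k,0)<1$ (Appendix A). It therefore includes repulsive potentials at any temperature and the HMF model at any temperature above the critical one.

With $\eta=N^{-1/2}$, we introduce the fluctuation fields

$$y(\phi)=\eta\sum_j\big(\phi(v_j)-\langle\phi\rangle\big),\qquad Y_k(\phi)=\eta\sum_je^{ikx_j}\phi(v_j)\quad(k\ne0).\tag{3}$$

We call $y$ *slow* and $Y_k$ *fast*. If $\langle\phi\rangle=0$, then $\|y(\phi)\|_N=\|\phi\|$.

### B. The noise

Fix an integer $M\ge1$. The modes $Y_k(v^m)$ with $0<|k|\le\kappa$ and $0\le m\le M$ will be called *protected*. Let $(n_a)$ be a real orthonormal basis, in $L^2(F\,dv\,dx/2\pi)$, of the span of the corresponding functions $v^m\cos kx$ and $v^m\sin kx$. Define the matrices

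$$\mathsf n_{ja}=\eta\,n_a(x_j,v_j),\qquad G=\mathsf n^T\mathsf n,\qquad D=(\det G)\,I-\mathsf n\,\mathrm{adj}(G)\,\mathsf n^T.\tag{4}$$

They satisfy $D\mathsf n=0$ and $D^2=(\det G)D$. For large $N$, $G$ is typically close to the identity, and $D$ is then close to the projector that removes the gradients of the protected modes.

For $0<\nu\le1$ and independent Brownian motions $B_j$, the equations of motion are, in the Itô sense,

$$dx_i=v_i\,dt+\nu\sum_j\partial_{x_j}(D^2)_{ij}\,dt+\sqrt{2\nu}\sum_jD_{ij}\,dB_j,\qquad dv_i=-\partial_{x_i}U\,dt.\tag{5}$$

Their generator is

$$\mathcal L=A+\nu S,\qquad A=v\cdot\nabla_x-\nabla_xU\cdot\nabla_v,\qquad S=\nabla_x\cdot D^2\nabla_x .\tag{6}$$

The noise changes neither the velocities nor the protected modes. In particular it conserves $U$ and $H$, and *the velocity distribution can change only through the forces between particles*.

The coefficients of Eq. (5) are smooth and the energy surfaces are compact, so the motion exists for all times. In $L^2(\mu_N)$, $A$ is antisymmetric and $S$ is symmetric. Hence $\mu_N$ is invariant and $e^{t\mathcal L}$ is a contraction, with adjoint generated by $-A+\nu S$.

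## III. Evolution of the system as a whole: the three-body equation

### A. The collision operator

The dielectric function at phase velocity $z$ and the dressed spectrum are

$$\epsilon_k(z)=1+u_k\Big\langle\frac v{v-z}\Big\rangle,\qquad\sigma_k(w)=\frac{F(w)}{|\epsilon_k(w+i0)|^2}.\tag{7}$$

Throughout, $\mathbf k=(k_1,k_2,k_3)$ is a triple of non-zero integers with zero sum. We set

$$W(\mathbf k)=k_1u_{k_2}u_{k_3}+k_2u_{k_3}u_{k_1}+k_3u_{k_1}u_{k_2}.\tag{8}$$

Only finitely many $W(\mathbf k)$ are non-zero, and $W(\kappa,\kappa,-2\kappa)=-2\kappa u_\kappa^2\ne0$.

Let $\phi'[\mathbf w]$ be the second divided difference of $\phi'$ at $\mathbf w=(w_1,w_2,w_3)$. For real polynomials we define

$$\mathcal E(\phi,\psi)=\frac\pi6\sum_{\mathbf k}W(\mathbf k)^2\int\delta(\mathbf k\cdot\mathbf w)\,\phi'[\mathbf w]\,\psi'[\mathbf w]\prod_{j=1}^3\sigma_{k_j}(w_j)\,d\mathbf w.\tag{9}$$

Let $\mathcal H$ be the space of real functions of zero mean in $L^2(F)$. We show in Sec. VII C that $\mathcal E$ is closable in $\mathcal H$. The collision operator $\mathcal K\ge0$ is the self-adjoint operator associated with its closure.

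*Remark:* On the plane $\mathbf k\cdot\mathbf w=0$ one has

$$\phi'[\mathbf w]=-\frac{k_3\sum_jk_j\phi'(w_j)}{k_1k_2\,(w_1-w_2)^2}.$$

If $|\epsilon_k|$ is replaced by $1$, Eq. (9) thus becomes the weak form of the linearization of Eq. (25) of [7], with the same prefactor.

### B. The kinetic limit

Let $V_M\subset\mathcal H$ be the space of polynomials of degree at most $M+2$.

**Theorem 1.** *There is an absolute constant $b$ with the following property. For every $M\ge1$ and $0<\nu\le1$ there is a symmetric operator $\mathcal K_{\nu,M}\ge0$ on $V_M$, with kernel $\mathrm{span}(v,v^2-1)$, such that for all $\phi\in V_M$ and $\tau\ge0$,*

$$\big\|e^{N^2\tau\mathcal L}y(\phi)-y(e^{-\tau\mathcal K_{\nu,M}}\phi)\big\|_N\le C_M\,\frac{1+\tau}{\nu^b\sqrt N}\,\|\phi\|.\tag{10}$$

*The constant $C_M$ depends only on $u$ and $M$. Moreover, $\langle\psi\,\mathcal K_{\nu,M}\phi\rangle\to\mathcal E(\phi,\psi)$ as $\nu\to0$, for all $\phi,\psi\in V_M$.*

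**Theorem 2.** *Let $\nu=N^{-a}$ with $0<a<1/(2b)$, and let $M=M_N\to\infty$ slowly enough. Then, for every $\phi\in\mathcal H$ and $T<\infty$,*

$$\sup_{\tau\le T}\big\|e^{N^2\tau\mathcal L}y(\phi)-y(e^{-\tau\mathcal K}\phi)\big\|_N\to0.\tag{11}$$

*The kernel of $\mathcal K$ is $\mathrm{span}(v,v^2-1)$.*

These statements apply out of equilibrium. Take Gibbs positions and independent velocities with density $F(1+\eta\psi)$, where $\psi\in\mathcal H$ is bounded. This law has a density with respect to $\mu_N$ whose $L^2$ norm is at most $e^{\|\psi\|^2/2}$. By Eq. (11), the mean of $y(\phi)$ at time $N^2\tau$ tends to $\langle\psi\,e^{-\tau\mathcal K}\phi\rangle$. In the weak sense, the one-body velocity distribution is therefore

$$f(v,N^2\tau)=F(v)\big[1+\eta\,\psi_\tau(v)+o(\eta)\big],\qquad\partial_\tau\psi_\tau=-\mathcal K\psi_\tau,\qquad\psi_0=\psi.\tag{12}$$

### C. The relaxation time

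Let $\phi\ne0$ be orthogonal to $1$, $v$ and $v^2$. Define $t_R^{whole}$ as the first time at which the equilibrium autocorrelation of $y(\phi)$ has lost half of its value.

By Theorem 2, this autocorrelation converges, locally uniformly in $\tau$, to $\langle\phi\,e^{-\tau\mathcal K}\phi\rangle$. By the spectral theorem, the limit is continuous and decreases strictly to zero. Therefore

$$t_R^{whole}\sim\tau_\phi N^2,\qquad0<\tau_\phi<\infty,\tag{13}$$

where $\tau_\phi$ solves $\langle\phi\,e^{-\tau_\phi\mathcal K}\phi\rangle=\|\phi\|^2/2$. By Theorem 1, the same scaling holds at any fixed $\nu$ and $M$ for $\phi\in V_M$. For these dynamics, both a smaller exponent and an exponentially long time are excluded.

For the HMF model at inverse temperature $\beta<2$, we have $u_{\pm1}=-\beta/2$. Only the six permutations of $\pm(1,1,-2)$ contribute, and

$$\mathcal E(\phi,\phi)=\frac{\pi\beta^4}4\int\delta(w_1+w_2-2w_3)\,\phi'[\mathbf w]^2\,\sigma_1(w_1)\sigma_1(w_2)F(w_3)\,d\mathbf w.\tag{14}$$

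For the kurtosis $\phi=(v^4-6v^2+3)/\sqrt{24}$, this gives an initial decay rate in $\tau$ asymptotic to $\frac14\sqrt{\pi/3}\,\beta^4$ as $\beta\to0$.

## IV. Expansion of the dynamics in powers of $1/\sqrt N$

### A. Polynomials in the fields

Let $\mathcal S$ be the algebra of smooth functions for which all the norms $\|\phi\|_{j,p}=\sum_{i\le j}\|\phi^{(i)}\|_{L^p(F)}$, $2\le p<\infty$, are finite. A *monomial* is a product of $n$ fast fields and $s$ slow fields with test functions in $\mathcal S$.

At fixed wavenumbers and fixed $s$, we also allow absolutely convergent superpositions of monomials, that is, kernels in the completed projective tensor power of $\mathcal S$. A *polynomial* is a finite sum of such expressions, with kernels independent of $N$. The operations below are continuous and multilinear in the test functions, so it suffices to describe them on monomials. The symbol $O(\eta^j)$ denotes a finite sum of polynomials multiplied by powers $\eta^i$ with $i\ge j$.

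Every polynomial is bounded in each $L^p(\mu_N)$, uniformly in $N$. Its expectation converges to its expectation $\mathbb E_\gamma$ under a centered Gaussian law (Appendix A). Under this law, fast and slow fields are independent, and the only non-zero covariances of the fast fields are

$$\mathbb E_\gamma\big[Y_k(\phi)Y_{-k}(\psi)\big]=[\phi,\psi]_k:=\langle\phi\psi\rangle-\frac{u_k}{1+u_k}\langle\phi\rangle\langle\psi\rangle.\tag{15}$$

Polynomials are smooth functions on phase space. Itô's formula and integration by parts apply to them, as one sees by inserting a cutoff that depends only on $H$.

### B. The action of the generator

Newton's equations give the exact relations

$$Ay(\phi)=-i\eta\sum_qq\,u_q\,Y_{-q}(1)Y_q(\phi'),\tag{16}$$

$$AY_k(\phi)=ikY_k(T_k\phi)+ik\eta\,u_kY_k(1)y(\phi')-i\eta\sum_{q\ne-k}q\,u_q\,Y_{-q}(1)Y_{k+q}(\phi'),\tag{17}$$

where $T_k\phi=v\phi+u_k\langle\phi'\rangle$ and $\langle\phi'\rangle=\langle v\phi\rangle$.

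The noise obeys $S(XZ)=XSZ+ZSX+2\Gamma(X,Z)$, with $\Gamma(X,Z)=\nabla_xX\cdot D^2\nabla_xZ$. It treats the slow fields as constants. To compute its action on a fast field, write $\{g\}=N^{-1}\sum_jg(x_j,v_j)$, and write $Y(g)=\eta\sum_jg(x_j,v_j)$ when $g$ has zero mean in $x$. Then $G_{ab}=\{n_an_b\}$ and

$$\big(D^2\nabla_xY(g)\big)_j=\eta\Big[(\det G)^2\partial_xg-\sum_a\theta_an_a\Big](x_j,v_j),\qquad\theta_a=\det G\sum_b\mathrm{adj}(G)_{ab}\{n_b\,\partial_xg\}.$$

Consequently,

$$\Gamma\big(Y(g),Y(\tilde g)\big)=(\det G)^2\{\partial_xg\,\partial_x\tilde g\}-\sum_a\theta_a\{n_a\,\partial_x\tilde g\},\tag{18}$$

$$SY(g)=(\det G)^2\,Y(\partial_x^2g)-\sum_a\theta_aY(\partial_xn_a)+\eta J.\tag{19}$$

The term $\eta J$ comes from differentiating $\det G$ and $\theta_a$, and $J$ is a polynomial in empirical averages. Each empirical average is a sum of terms of the form constant, $\eta y$ or $\eta Y$. Thus $A$ and $S$ map a polynomial to a *finite* expansion in powers of $\eta$.

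We assign to $\eta^j$ times a monomial the *weight* $\omega=j-s$. Equations (16)-(19) are built from the following operations.

| Operation | Change of $(\omega,n)$ |
|---|---|
| $Y\to Y$, or multiplication by $\eta y$ | $(0,0)$ |
| multiplication by $\eta Y$ | $(1,1)$ |
| $y\to\eta YY$ | $(2,2)$ |
| $Y\to\eta$ | $(1,-1)$ |
| $YY\to1$ | $(0,-2)$ |

We obtain the **counting rule**: *$A$ and $S$ never lower the weight, and they preserve the parity of $\omega+n$.* We also note that each power of $\eta$ raises the degree $n+s$ by at most one.

### C. The fast dynamics

Let $P_k$ be the orthogonal projector of $L^2(F)$ onto polynomials of degree at most $M$ if $|k|\le\kappa$, and let $P_k=0$ otherwise. At order $\eta^0$ we have $G=I$. The generator then reduces to $L_0=A_0+\nu S_0$, which acts only on the fast fields:

$$L_0Y_k(\phi)=Y_k(\ell_k\phi),\qquad\ell_k=ikT_k-\nu k^2(1-P_k),\qquad\Gamma_0\big(Y_k(\phi),Y_{-k}(\psi)\big)=k^2\langle\phi(1-P_k)\psi\rangle.\tag{20}$$

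Let $\mathcal H_k$ be the complex space $L^2(F)$ with scalar product $(\phi,\psi)_k=[\bar\phi,\psi]_k$. The identity $[\phi,T_k\psi]_k=\langle v\phi\psi\rangle$ shows that $T_k$ is self-adjoint in $\mathcal H_k$. The projector $P_k$ is orthogonal there too. Therefore $e^{t\ell_k}$ is a contraction of $\mathcal H_k$, and

$$[\ell_k\phi,\psi]_k+[\phi,\ell_{-k}\psi]_k+2\nu k^2\langle\phi(1-P_k)\psi\rangle=0.$$

This fluctuation-dissipation relation says that $L_0$ is an Ornstein-Uhlenbeck generator with invariant law $\gamma$. On a Wick product of fast fields, $e^{tL_0}$ acts by applying $e^{t\ell_k}$ to each test function.

We prove two estimates in Appendix B, with $c>0$ and $C$ independent of $\nu\in[0,1]$:

$$\|e^{t\ell_k}\phi\|_{j,p}\le C(1+t)^{j+1}e^{-c\nu t}\|\phi\|_{j,p}\qquad(\phi\in\mathcal S),\tag{21}$$

$$\big|(\psi,e^{t\ell_k}\phi)_k\big|\le Ce^{-ct}\qquad(\phi,\psi\text{ fixed polynomials in }v).\tag{22}$$

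For a polynomial $X$ in the fields, let $\overline X$ be its Gaussian average over the fast fields at fixed slow fields. By Eq. (21), the integral

$$\mathcal RX=\int_0^\infty e^{tL_0}(X-\overline X)\,dt\quad\text{is a polynomial, and}\quad L_0\mathcal RX=\overline X-X.\tag{23}$$

The maps $X\mapsto\overline X$ and $X\mapsto\mathcal RX$ change neither $s$ nor the parity of $n$. They therefore respect the counting rule.

*Remark:* By Eq. (21), $\mathcal R$ costs a power of $1/\nu$ that depends only on the degree and on the number of derivatives being estimated. Below, $\mathcal R$ is applied at most four times in succession, to polynomials of degree at most five. Each application of $A$ or $S$ takes at most one derivative in $v$. Every remainder $O(\eta^j)$ below is thus bounded in norm by $C_M\nu^{-b}\eta^j\|\phi\|$, with an absolute exponent $b$.

## V. The kinetic blocking: quasi-invariants

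We now construct, for each $\phi\in V_M$, a modification of $y(\phi)$ that is conserved by the noise and almost conserved by the Hamiltonian flow.

Let $r=1/(v-z)$, understood as a formal series in $1/z$. For a Laurent series $g$, let $\Lambda_\phi(g)$ be minus the coefficient of $1/z$ in $\phi'(z)g(z)$, so that $\Lambda_\phi(r)=\phi'(v)$. Put

$$\rho_k=Y_k(1),\qquad\alpha_k=Y_k(r),\qquad\hat\epsilon_k=1-u_k\{r^2\}.$$

The series $\hat\epsilon_k=1+O(z^{-2})$ is the dielectric function of the empirical velocity distribution. We define

$$Q_\phi=y(\phi)-\frac\eta2\sum_ku_k\,\Lambda_\phi\Big(\frac{\alpha_k\alpha_{-k}}{\hat\epsilon_k}\Big).\tag{24}$$

This is a real polynomial in the fields, even under the reflection $x\to-x$ at fixed velocities. For $\phi=(v^2-1)/2$ it equals $\eta H$ up to a constant.

Since $\deg\phi'\le M+1$, only products $Y_k(v^i)Y_{-k}(v^j)$ with $i+j\le M$ occur in Eq. (24). Hence $Q_\phi$ depends only on the velocities and the protected modes, and

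$$SQ_\phi=0.\tag{25}$$

Using $vr=1+zr$ and $\partial_vr=-r^2=-\partial_zr$, Eq. (17) becomes

$$A\alpha_k=ik(z\alpha_k+\hat\epsilon_k\rho_k)+i\eta\sum_{q\ne-k}q\,u_q\,\rho_{-q}\,\partial_z\alpha_{k+q}.\tag{26}$$

We substitute this into $AQ_\phi$. The contribution of $ikz\alpha_k$ is odd in $k$ and sums to zero. The contribution of $ik\hat\epsilon_k\rho_k$ is $i\eta\sum_qq\,u_q\rho_{-q}\Lambda_\phi(\alpha_q)$, which cancels Eq. (16). There remains the exact identity

$$AQ_\phi=i\eta^2\sum_{\mathbf k}k_2u_{k_1}u_{k_2}\,\Lambda_\phi\Big(\frac{\alpha_{k_1}\rho_{k_2}\partial_z\alpha_{k_3}}{\hat\epsilon_{k_1}}\Big)+\frac\eta2\sum_ku_k\,\Lambda_\phi\Big(\frac{\alpha_k\alpha_{-k}A\hat\epsilon_k}{\hat\epsilon_k^2}\Big).\tag{27}$$

By Eq. (16), $A\hat\epsilon_k$ is $\eta^2$ times a quadratic expression in the fast fields. The first sum therefore has $(\omega,n)=(2,3)$ and the second has $(\omega,n)=(3,4)$. In particular,

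$$\mathcal LQ_\phi=\eta^2C_\phi+O(\eta^3),\qquad\text{and every term has }\omega\ge2\text{ and }\omega+n\text{ odd}.\tag{28}$$

The cubic polynomial $C_\phi$ is obtained from the first sum in Eq. (27) by replacing $\hat\epsilon_k$ with the series $e_k(z)=1-u_k\langle r^2\rangle$. No two components of $\mathbf k$ are opposite, so $C_\phi$ is already Wick ordered.

## VI. The collision term at order $1/N^2$

### A. Elimination of the fast fields

We correct $Q_\phi$ three times. At step $j=2,3,4$, let $X_j$ be the coefficient of $\eta^j$ in the image under $\mathcal L$ of the current observable. We add $\eta^j\mathcal RX_j$ to the observable. By Eq. (23), this replaces $X_j$ with $\overline X_j$ and otherwise changes only higher orders. We arrive at

$$\Psi_\phi=Q_\phi+\eta^2\mathcal RC_\phi+O(\eta^3),\qquad\mathcal L\Psi_\phi=\sum_{j=2}^4\eta^j\,\overline X_j+O(\eta^5).$$

By the counting rule, all terms still have $\omega\ge2$ and $\omega+n$ odd. The terms of $\eta^j\overline X_j$ have $n=0$, so $j-s$ is odd and at least $3$. It follows that $\overline X_2=0$, that $\overline X_3$ is a constant, and that $\overline X_4$ is linear in the slow field.

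Since $\mathbb E[\mathcal L\Psi_\phi]=0$ for all $N$, the constant $\overline X_3$ vanishes. We have proved that

$$\mathcal L\Psi_\phi=-\frac1{N^2}\,y(\chi_\phi)+O(\eta^5)\tag{29}$$

for some $\chi_\phi\in\mathcal S\cap\mathcal H$ depending linearly on $\phi$. We define $\mathcal K_{\nu,M}\phi$ as the orthogonal projection of $\chi_\phi$ onto $V_M$.

### B. The Green-Kubo formula

Let $\psi\in V_M$. By Eq. (25),

$$\mathbb E[Q_\psi\,\mathcal L\Psi_\phi]=-\mathbb E[(AQ_\psi)\Psi_\phi].$$

The term $\mathbb E[(AQ_\psi)Q_\phi]$ vanishes exactly, because $AQ_\psi$ is odd under $x\to-x$ while $Q_\phi$ and $\mu_N$ are even. Multiplying by $N^2$ and letting $N\to\infty$ gives $\langle\psi\chi_\phi\rangle=\mathbb E_\gamma[C_\psi\,\mathcal RC_\phi]$.

Let $c^\phi_{\mathbf k}\in\mathcal H_{k_1}\otimes\mathcal H_{k_2}\otimes\mathcal H_{k_3}$ be the kernels of $C_\phi$, symmetrized over the three factors. Let $\ell_{\mathbf k}=\ell_{k_1}+\ell_{k_2}+\ell_{k_3}$, each term acting on its own factor. Wick's theorem gives

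$$\langle\psi\,\mathcal K_{\nu,M}\phi\rangle=6\sum_{\mathbf k}\int_0^\infty\big(c^\psi_{\mathbf k},e^{t\ell_{\mathbf k}}c^\phi_{\mathbf k}\big)\,dt.\tag{30}$$

The kernels are $i$ times real polynomials, and complex conjugation turns $\ell_k$ into its adjoint. Hence $\mathcal K_{\nu,M}$ is symmetric. With $h_{\mathbf k}=-\ell_{\mathbf k}^{-1}c^\phi_{\mathbf k}$, we also find

$$\langle\phi\,\mathcal K_{\nu,M}\phi\rangle=6\nu\sum_{\mathbf k}\sum_{j=1}^3k_j^2\,\big\|(1-P_{k_j})h_{\mathbf k}\big\|^2\ge0,\tag{31}$$

where the norm is that of the tensor product and $P_{k_j}$ acts on the $j$-th factor.

### C. The resonant amplitude

We now diagonalize $T_k$. For non-real $z$ we have $(T_k-z)r=\epsilon_k(z)$. The spectral measure of the constant function $1$ therefore has Stieltjes transform

$$\big(1,(T_k-z)^{-1}1\big)_k=\frac{\langle r\rangle}{(1+u_k)\,\epsilon_k(z)},\qquad\epsilon_k(z)=1+u_k+u_kz\langle r\rangle.$$

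The function $\epsilon_k$ has no zero up to the real axis (Appendix B), and $\mathrm{Im}\langle r\rangle=\pi F(w)$ at $z=w+i0$. The spectral measure is thus $\sigma_k(w)\,dw$.

In this representation, $T_k$ is multiplication by $w$. The test function $1$ becomes $1$, and the formal series $r=e_k(z)(T_k-z)^{-1}1$ becomes $e_k(z)/(w-z)$. With $r_j=1/(w_j-z)$, the kernel of $C_\phi$ is

$$c^\phi_{\mathbf k}(\mathbf w)=\frac i6\,\Lambda_\phi\Big(\sum_{\rm perm}k_2u_{k_1}u_{k_2}\,r_1\,\partial_z(e_{k_3}r_3)\Big).\tag{32}$$

Write $e_k=1-u_km(z)$, where $m=\langle r^2\rangle$ does not depend on $k$. The terms of the sum that contain $m$ add up to

$$-u_{k_1}u_{k_2}u_{k_3}\,(2m'+m\,\partial_z)\sum_{\rm cyc}k_2r_1r_3,\qquad\text{with}\qquad\sum_{\rm cyc}k_2r_1r_3=(\mathbf k\cdot\mathbf w)\,r_1r_2r_3.$$

They vanish at resonance. The other terms are $\sum_{\rm cyc}u_{k_1}u_{k_2}r_3^2\,(k_2r_1+k_1r_2)$. At resonance, $k_2r_1+k_1r_2=-k_3r_1r_2/r_3$, so they add up to $-W(\mathbf k)\,r_1r_2r_3$.

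Finally, $r_1r_2r_3$ is the second divided difference of $r$ in the variable $v$. Hence $\Lambda_\phi(r_1r_2r_3)=\phi'[\mathbf w]$, and

$$c^\phi_{\mathbf k}(\mathbf w)=-\frac i6\,W(\mathbf k)\,\phi'[\mathbf w]\qquad\text{on the plane }\mathbf k\cdot\mathbf w=0.\tag{33}$$

This formula has two consequences.

*(i) The kernel of $\mathcal K_{\nu,M}$.* Suppose that Eq. (31) vanishes, and take $\mathbf k=(\kappa,\kappa,-2\kappa)$. Since $P_{-2\kappa}=0$, we get $h_{\mathbf k}=0$ and so $c^\phi_{\mathbf k}=0$. As $W(\mathbf k)\ne0$, Eq. (33) gives

$$\phi'(w_1)+\phi'(w_2)=2\phi'\Big(\frac{w_1+w_2}2\Big).\tag{34}$$

Applying $\partial_{w_1}\partial_{w_2}$ yields $\phi'''=0$. Conversely, if $\deg\phi\le2$ then $C_\phi=0$, because $\alpha_{k_1}\partial_z\alpha_{k_3}=O(z^{-3})$.

*(ii) The limit $\nu\to0$.* The operator $\ell_k$ depends on $\nu$ through a bounded perturbation, so the integrand of Eq. (30) is continuous in $\nu$. By Eq. (22) it is dominated by $Ce^{-ct}$. For $\psi=\phi$, the limit of Eq. (30) is therefore

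$$6\sum_{\mathbf k}\int_0^\infty dt\int|c^\phi_{\mathbf k}|^2\cos(t\,\mathbf k\cdot\mathbf w)\prod_j\sigma_{k_j}\,d\mathbf w=6\pi\sum_{\mathbf k}\int\delta(\mathbf k\cdot\mathbf w)\,|c^\phi_{\mathbf k}|^2\prod_j\sigma_{k_j}\,d\mathbf w.$$

The equality is Fourier inversion for a continuous density with an integrable transform. By Eq. (33), the right-hand side is $\mathcal E(\phi,\phi)$. The case $\psi\ne\phi$ follows by polarization.

## VII. Closure of the kinetic equation

### A. The moments of high degree

Equation (29) is not closed, because $\chi_\phi$ need not belong to $V_M$. We show that its remaining part averages to zero in time.

Let $\chi\in\mathcal S$ be orthogonal to all polynomials of degree at most $M+2$. Let $\mathcal N=-\partial_v^2+v\partial_v$ and $g=\partial_v\mathcal N^{-1}\chi$, so that $vg-g'=\chi$. By Meyer's inequalities [17], $\partial_v\mathcal N^{-1}$ is bounded for each norm $\|\cdot\|_{j,p}$ on functions of zero mean. Thus $g\in\mathcal S$, and $g$ is orthogonal to polynomials of degree at most $M+1$.

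For $X=Y_{-\kappa}(1)Y_\kappa(g)$ we have

$$A_0X=-i\kappa\,Y_{-\kappa}(v)Y_\kappa(g)+i\kappa\,Y_{-\kappa}(1)Y_\kappa(vg).$$

In each product, the first factor is protected, and the second has a test function annihilated by $P_\kappa$. By Eq. (20), $S_0A_0X=-\kappa^2A_0X$. With $Z=\kappa^{-2}A_0X$, it follows that

$$AX+SZ=\eta X_1+O(\eta^2)$$

for some polynomial $X_1$. Using $X_1=\overline X_1-\mathcal L\mathcal RX_1+O(\eta)$, we obtain

$$\eta\overline X_1=\mathcal L(X+\eta\mathcal RX_1)+S(Z-\nu X)+O(\eta^2).\tag{35}$$

Both $X$ and $Z$ have $(\omega,n)=(0,2)$. By the counting rule, the weight $1-s$ of each term of $\eta\overline X_1$ is even and non-negative. Hence $\overline X_1=y(\tilde\chi)$ for some $\tilde\chi$ of zero mean.

To identify $\tilde\chi$, we multiply Eq. (35) by $y(\psi)$, with $\psi$ a polynomial of zero mean, and take the expectation. Using $Sy(\psi)=0$, Eq. (16) and Wick's theorem, we find as $N\to\infty$

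$$\langle\psi\tilde\chi\rangle=i\sum_qq\,u_q\,\mathbb E_\gamma\big[Y_{-q}(1)Y_q(\psi')X\big]=-\frac{i\kappa u_\kappa}{1+u_\kappa}\langle\psi'g\rangle=-\frac{i\kappa u_\kappa}{1+u_\kappa}\langle\psi\chi\rangle.$$

So $\tilde\chi$ is a fixed non-zero multiple of $\chi$.

It remains to control the term in $S$ of Eq. (35). For a real smooth function $f$ of compact support, let $f_t$ be its evolution under the adjoint semigroup. Then $\frac d{dt}\|f_t\|_N^2=-2\nu\,\mathbb E\,\Gamma(f_t,f_t)$. For any real polynomial $\tilde Z$, the Cauchy-Schwarz inequality gives

$$\Big|\mathbb E\Big[f\int_0^te^{t'\mathcal L}S\tilde Z\,dt'\Big]\Big|=\Big|\int_0^t\mathbb E\,\Gamma(f_{t'},\tilde Z)\,dt'\Big|\le\Big(\frac t{2\nu}\,\mathbb E\,\Gamma(\tilde Z,\tilde Z)\Big)^{1/2}\|f\|_N.$$

By Eq. (18), $\mathbb E\,\Gamma(\tilde Z,\tilde Z)$ is bounded uniformly in $N$. We apply this to the real and imaginary parts of $Z-\nu X$.

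We now apply $e^{t\mathcal L}$ to Eq. (35), integrate up to $t=N^2\tau$, and multiply by $\eta^3$. The three terms on the right contribute at orders $\eta^3$, $\eta\sqrt\tau$ and $\eta\tau$. For $\chi=\chi_\phi-\mathcal K_{\nu,M}\phi$, this yields

$$\Big\|\int_0^\tau e^{N^2\tau'\mathcal L}y(\chi)\,d\tau'\Big\|_N\le C_M\nu^{-b}\eta\,(1+\tau)\|\phi\|.\tag{36}$$

### B. Proof of Theorem 1

We apply $e^{t\mathcal L}$ to Eq. (29) and integrate up to $t=N^2\tau$. Using $\Psi_\phi=y(\phi)+O(\eta)$ and Eq. (36), we find that

$$E_\tau:=e^{N^2\tau\mathcal L}y(\phi)-y(\phi)+\int_0^\tau e^{N^2\tau'\mathcal L}y(\mathcal K_{\nu,M}\phi)\,d\tau'$$

satisfies $\|E_\tau\|_N\le C_M\nu^{-b}\eta(1+\tau)\|\phi\|$.

If $\phi$ is an eigenvector of $\mathcal K_{\nu,M}$ with eigenvalue $\lambda\ge0$, this integral equation is solved by

$$e^{N^2\tau\mathcal L}y(\phi)-e^{-\lambda\tau}y(\phi)=E_\tau-\lambda\int_0^\tau e^{-\lambda(\tau-\tau')}E_{\tau'}\,d\tau'.$$

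The right-hand side has norm at most $2\sup_{\tau'\le\tau}\|E_{\tau'}\|_N$. Expanding a general $\phi$ in an orthonormal eigenbasis proves Eq. (10). The other assertions were proved in Secs. VI B and VI C. ∎

### C. Proof of Theorem 2

On a resonant plane, the three velocities are distinct except on the line $w_1=w_2=w_3$. Away from this line, the map $\phi\mapsto\phi'[\mathbf w]$ is continuous from $L^2(F)$ to distributions, and the weight in Eq. (9) is continuous and positive.

If polynomials $\phi_n$ tend to zero in $L^2(F)$ and $\phi_n'[\mathbf w]$ converges in the weighted $L^2$ space, its limit must therefore be zero. This proves that $\mathcal E$ is closable. An element of the kernel of $\mathcal K$ satisfies Eq. (34) in the sense of distributions for $w_1\ne w_2$, so it is a polynomial of degree at most two. The converse is clear.

Let $\mathcal K_M$ be the operator of the form $\mathcal E$ restricted to $V_M$, extended by zero on $V_M^\perp$. For a polynomial $\phi\in\mathcal H$ and large $M$, $(1+\mathcal K_M)^{-1}\phi$ is the orthogonal projection of $(1+\mathcal K)^{-1}\phi$ onto $V_M$ for the scalar product $\langle\phi\psi\rangle+\mathcal E(\phi,\psi)$. Polynomials are dense in the form domain by construction, so the resolvents converge strongly. By the Trotter-Kato theorem [18], $e^{-\tau\mathcal K_M}\phi\to e^{-\tau\mathcal K}\phi$ uniformly on bounded intervals.

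For each fixed $M$, Theorem 1 shows that

$$C_M\,N^{ab-1/2}+\big\|\mathcal K_{\nu,M}-\mathcal K_M\big\|_{V_M\to V_M}\to0\qquad(\nu=N^{-a},\ N\to\infty).$$

This remains true along $M=M_N$ if $M_N\to\infty$ slowly enough. Equation (11) follows for polynomial $\phi$. It extends to all of $\mathcal H$ by density, because $y$ is an isometry and both semigroups are contractions. ∎

## VIII. Conclusion

We have derived a kinetic equation at order $1/N^2$ from a particle dynamics, over the full time on which the system relaxes. The derivation gives matching upper and lower bounds on the relaxation time and identifies its prefactor. Collective effects enter through one dressed spectrum $\sigma_k$ for each of the three particles. The exact identity (27) holds for the Hamiltonian flow itself and accounts for the absence of relaxation at order $1/N$.

The result has three limitations. First, the noise vanishes in the limit but is needed in the proof, and it is designed to conserve particular modes. We do not prove Eq. (13) for $\nu=0$. Second, the perturbations have the size $N^{-1/2}$ of thermal fluctuations, so the equation obtained is linear. It does not describe the dynamical phase transitions discussed in [4]. Third, the potential has finitely many Fourier modes.

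## Appendix A: The fluctuations at statistical equilibrium

Let $\mathbb E_0$ be the expectation for independent uniform positions and Maxwellian velocities. We have $U=\sum_{k>0}u_k|Y_k(1)|^2$ and $\mu_N\propto e^{-U}$ relative to this product measure.

Under $\mathbb E_0$, the fields are normalized sums of independent centered variables. They have bounded moments of all orders, and they converge to Gaussian fields with covariance $\langle\phi\psi\rangle$. Jensen's inequality bounds $\mathbb E_0e^{-U}$ from below.

Condition (2) and Hölder's inequality then transfer the moment bounds to $\mu_N$ and give uniform integrability. Fatou's lemma gives $1+pu_k>0$, hence $1+u_k>0$. In the limit, the weight $e^{-U}$ changes the variance of $Y_k(1)$ from $1$ to $1/(1+u_k)$ and leaves the orthogonal components unchanged. This is Eq. (15).

For the sufficient condition, let $\xi$ be a complex Gaussian variable with $\mathbb E_\xi|\xi|^2=1$, and let $0\le\theta<1$. The Bessel function satisfies $I_0(x)\le e^{x^2/4}$, so

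$$\mathbb E_0\,e^{\theta|Y_k(1)|^2}=\mathbb E_\xi\,I_0\big(2\eta\sqrt\theta\,|\xi|\big)^N\le\mathbb E_\xi\,e^{\theta|\xi|^2}=\frac1{1-\theta}.$$

Hölder's inequality over the attractive modes now gives (2) as soon as $p\sum_{k>0}\max(-u_k,0)<1$.

## Appendix B: Landau damping in the presence of the noise

We prove Eqs. (21) and (22). Write $\ell_k=ikv-\nu k^2+B$, with $B\phi=iku_k\langle v\phi\rangle+\nu k^2P_k\phi$. Duhamel's formula reads

$$e^{t\ell_k}\phi=e^{(ikv-\nu k^2)t}\phi+\int_0^te^{(ikv-\nu k^2)(t-t')}B\,e^{t'\ell_k}\phi\,dt'.\tag{B1}$$

Let $\Pi$ be the orthogonal projector of $L^2(F)$ onto polynomials of some fixed degree at least $M$. Then $B=\Pi B\Pi$. Projecting Eq. (B1) gives a finite-dimensional Volterra equation for $\Pi e^{t\ell_k}\phi$. Its kernel is $\mathsf E(t)B$, where $\mathsf E(t)=\Pi e^{(ikv-\nu k^2)t}\Pi$. The entries of $\mathsf E$ are polynomials in $t$ multiplied by $e^{-\nu k^2t-k^2t^2/2}$.

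Let $\Delta_\nu(\zeta)=\det\big(1-\hat{\mathsf E}(\zeta)B\big)$, where the hat denotes the Laplace transform. This function is entire in $\zeta$ and continuous in $\nu\in[0,1]$. It tends to $1$ at infinity in $\mathrm{Re}\,\zeta\ge-1$, uniformly in $\nu$. We claim that it has no zero in $\mathrm{Re}\,\zeta\ge0$.

Suppose first that $\nu>0$ or $\mathrm{Re}\,\zeta>0$. A null vector $\xi$ of $1-\hat{\mathsf E}B$ would give an eigenvector $\phi=(\zeta+\nu k^2-ikv)^{-1}B\xi$ of $\ell_k$, with eigenvalue $\zeta$. The identity

$$\mathrm{Re}\,(\phi,\ell_k\phi)_k=-\nu k^2\|(1-P_k)\phi\|^2$$

forces $\mathrm{Re}\,\zeta=0$, hence $\nu>0$ and $\phi=P_k\phi$. Then $\phi$ would be a polynomial eigenvector of $T_k$. This is impossible, because $T_k$ raises the degree.

For $\nu=0$, $B$ has rank one and $\Delta_0(ikz)=\epsilon_k(z)$. On the real axis, $\mathrm{Im}\,\epsilon_k(w\pm i0)=\pm\pi u_kwF(w)$. This vanishes only if $u_k=0$ or $w=0$, and in both cases $\epsilon_k=1+u_k>0$. The claim is proved.

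By compactness, there is $c\in(0,1)$ such that $\Delta_\nu$ has no zero in $\mathrm{Re}\,\zeta\ge-c$ for any $\nu\in[0,1]$. The Paley-Wiener theorem [19] states that a Volterra equation with an integrable matrix kernel has an integrable resolvent kernel if its determinant has no zero in the closed right half-plane. We apply it to $e^{ct}\mathsf E(t)B$. The resolvent kernel of our equation thus belongs to $L^1(e^{ct}dt)$. Its norm is bounded in $\nu$, because inversion is continuous in this convolution algebra.

The source $\Pi e^{(ikv-\nu k^2)t}\phi$ is bounded by $e^{-\nu t}\|\phi\|$ in general, and by $Ce^{-t}$ when $\phi$ is a polynomial. Hence $\|\Pi e^{t\ell_k}\phi\|$ is bounded by $Ce^{-c\nu t}\|\phi\|$ in general, and by $Ce^{-ct}$ for polynomials.

The second bound gives Eq. (22), on choosing $\Pi$ so that $\Pi\psi=\psi$. For Eq. (21), we insert the first bound into Eq. (B1). The range of $B$ consists of polynomials of fixed degree, and each derivative of $e^{ikvt}$ costs a factor $|k|t$. This gives the stated estimate.
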